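# Mean Convex Hull Area of Self-Avoiding Loops in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For planar loops or clusters of fixed mass and fractal dimension $d_f$, Möbius invariance forces the mean area of the convex hull to be $\pi d_f$ times the mean square radius of gyration. This is one case of an exact sum rule valid in every dimension. The planar ratio is proved for simple SLE loops and, with the value $91\pi/48$, for critical percolation clusters on the triangular lattice. For the continuum self-avoiding loop it reduces the amplitude ratio of every quantity with the dimensions of an area to a Brownian average, Cardy's $4\pi/5$ being one instance. Two exact relations at non-zero pressure are also obtained.

&nbsp;

Closed self-avoiding curves model both ring polymers and planar vesicles. Leibler, Singh and Fisher [1] found that, at length $N$ and pressure difference $\bar p$, the mean enclosed area $\langle A\rangle$ and the mean square radius of gyration $\langle R_G^2\rangle$ each scale as $N^{2\nu}$ times a function of $x=\bar pN^{2\nu}$, with $\nu=3/4$. Cardy [2] combined the Coulomb gas with the $c$-theorem to predict $\langle A\rangle/\langle R_G^2\rangle=4\pi/5$ at $x=0$, and extended the calculation to the loops of the $O(n)$ model [3]. The whole distribution of $A$ was later conjectured [4]. The expected scaling limit has since been constructed [5,6], and the mean enclosed area [7] and mean convex hull area [8] of a Brownian loop are known.

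These results are planar, and each rests on the solution of a particular model. For self-avoiding curves the convex hull has, to my knowledge, been studied only numerically [9]. In three dimensions there is good numerical evidence for conformal invariance [10], but the method of [2] yields no amplitude ratio.

This Letter derives an area relation which needs no exact solution and holds in any dimension $D\ge2$. Let $A_h$ be the area of the convex hull of the projection of the object onto a fixed plane. Let $H$ be the distance by which the object extends beyond its centre of mass in a fixed direction. For every Möbius invariant ensemble of fractal dimension $d_f=1/\nu$ in which the diameter has a finite second moment at fixed mass,

$$
\langle A_h\rangle=\frac{\pi}{D-1}\left[(D-2)\langle H^2\rangle+\frac{2d_f+2-D}{D}\,\langle R_G^2\rangle\right].\tag{1}
$$

In the plane this becomes

$$
\langle A_h\rangle=\pi d_f\,\langle R_G^2\rangle .\tag{2}
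$$

For the continuum self-avoiding loop, (2) leads to

$$
\langle F\rangle=4\,\mathbb E[F(\partial\beta)]\;\langle R_G^2\rangle .\tag{3}
$$

Here $F\ge0$ is any translation invariant function of the loop which is homogeneous of degree two, and $\partial\beta$ is the outer boundary of a planar Brownian bridge of unit duration. The main result of [2] is the case $F=A$.

The closest precedent for the method is the relation of Cardy and Saleur [11] between three sizes of an open planar walk, which also comes from a conformal Ward identity. Here the identity is applied to the support function of the hull, the standard tool for Brownian hulls [12].

To be precise, a *configuration* $X$ is a compact set $K\subset\mathbb R^D$ with more than one point, carrying a measure $m$ of total mass $0<N<\infty$. A bar denotes an average with respect to $m/N$. Write

$$
c=\bar r,\qquad y=r-c,\qquad M=\overline{y\,y^{T}},\qquad R_G^2={\rm Tr}\,M .
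$$

A Möbius map $\phi$ acts by $K\to\phi(K)$ and $m\to\phi_*(|\phi'|^{d_f}m)$, where $|\phi'|$ is the local scale factor and $d_f>0$. An *ensemble* is a non-zero $\sigma$-finite measure $\mu$ on configurations. Two hypotheses will be used.

(I) If $B$ is an open ball and $\phi$ has no pole in the concentric ball of twice the radius, then $\phi$ carries the restriction of $\mu$ to $\{K\subset B\}$ into its restriction to $\{K\subset\phi(B)\}$.

In particular $\mu$ is invariant under translations and dilatations. Write $X=c+N^\nu Y$, where the *shape* $Y$ has unit mass and centre of mass at the origin. Uniqueness of Haar measure then gives

$$
\mu(dX)=d^Dc\;N^{-1-D\nu}dN\;P(dY),\tag{4}
$$

with $P$ rotationally invariant. Brackets denote integration against $P$, which is the ensemble at fixed mass. Its normalisation cancels from all the results. Let $\ell=N^{-\nu}\,{\rm diam}\,K$ be the diameter of the shape. The second hypothesis is

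(II) $\langle\ell^2\rangle<\infty$.

Fix a unit vector $u$ and consider the special conformal maps

$$
\phi_\epsilon(r)=\frac{r+\epsilon|r|^2u}{1+2\epsilon\,u\cdot r+\epsilon^2|r|^2},\qquad
|\phi_\epsilon'(r)|=\frac1{1+2\epsilon\,u\cdot r+\epsilon^2|r|^2}.
$$

Let $\delta$ denote the derivative at $\epsilon=0$. A point moves with velocity $v(r)=|r|^2u-2(u\cdot r)r$, and an element of mass changes at the relative rate $-2d_f\,u\cdot r$. Expanding about the centre of mass,

$$
v(c+y)=v(c)+v(y)+2(c\cdot y)u-2(u\cdot c)y-2(u\cdot y)c .\tag{5}
$$

Since $\bar y=0$ and $\overline{v(y)}=R_G^2u-2Mu$, it follows that

$$
\delta N=-2d_f(u\cdot c)N,\qquad \delta c=v(c)-Qu,\qquad Q\equiv2(1+d_f)M-R_G^2\,\mathbb 1 .\tag{6}
$$

Let $c+\xi$ be the point of $K$ furthest in the direction $u$, so that $H=u\cdot\xi$, and put $\xi_\perp=\xi-Hu$. This point is unique for almost every shape. Indeed, the support function of $K$ is convex and hence differentiable in almost every direction, the maximiser is unique in such directions [13], and $P$ is rotationally invariant.

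Now $u\cdot\phi_\epsilon(r)=u\cdot r+\epsilon\,u\cdot v(r)+O(\epsilon^2)$ uniformly on $K$. When the maximiser is unique, the maximum of this function over $K$ therefore has derivative $u\cdot v(c+\xi)$. Subtracting $u\cdot\delta c$ and using (5) and (6),

$$
\delta(N^{-\nu}H)=N^{-\nu}\left(2\,c\cdot\xi_\perp+|\xi_\perp|^2-H^2+u\cdot Qu\right).\tag{7}
$$

The next step is a Ward identity at fixed mass. Let $f$ be a function of the shape, regarded as a function of $X$, with the following properties.

(a) Both $f$ and $\epsilon^{-1}[f(\phi_\epsilon X)-f(X)]$ are bounded for small $\epsilon$, when $K$ is confined to a ball and $N$ to a compact subset of $(0,\infty)$.

(b) For almost every $Y$ and all $c$ and $N$, the derivative $\delta f(c+N^\nu Y)$ exists and equals $N^\nu\delta f(Y)$ plus a term linear in $c$.

(c) $\langle\ell|f|\rangle$ and $\langle|\delta f(Y)|\rangle$ are finite.

Then

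$$
\langle\delta f(Y)\rangle=0 .\tag{8}
$$

To prove this, put $W=\chi(c)\psi(N)$. Here $\chi$ and $\psi$ are smooth, non-negative, non-zero and compactly supported in $\mathbb R^D$ and $(0,\infty)$ respectively, and $\chi$ is even. Put also $\eta_T=\eta(T^{-1}\ln\ell)$, where $0\le\eta\le1$ is a Lipschitz function equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$.

The function $fW\eta_T$ is bounded. It is supported on configurations inside a fixed ball and, by (4) and (II), on a set of finite $\mu$-measure. Apply (I) to a larger ball. For small $\epsilon$ this gives

$$
0=\int\frac{(fW)(\phi_\epsilon X)-(fW)(X)}{\epsilon}\,\eta_T(X)\,d\mu
+\int(fW)(\phi_\epsilon X)\,\frac{\eta_T(\phi_\epsilon X)-\eta_T(X)}{\epsilon}\,d\mu .\tag{9}
$$

Any Möbius map satisfies $|\phi(r)-\phi(r')|=|r-r'|\,|\phi'(r)\phi'(r')|^{1/2}$. Hence ${\rm diam}\,K$ and $N^\nu$ are both multiplied by factors lying between the extreme values of $|\phi_\epsilon'|$ on $K$. It follows that $\ln\ell$ changes by at most $(2|\epsilon|+O(\epsilon^2))\,{\rm diam}\,K$.

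Both integrands in (9) are therefore uniformly bounded, and supported on a fixed set of finite measure. Letting $\epsilon\to0$,

$$
\left|\int\eta_T\,\delta(fW)\,d\mu\right|\le\frac CT\,\langle\ell|f|\rangle ,\tag{10}
$$

with $C$ independent of $T$. By (6),

$$
\delta(fW)=W\,\delta f+f\psi\,\nabla\chi\cdot\big(v(c)-Qu\big)-2d_f\,(u\cdot c)\,f\chi\,N\psi' .
$$

Integrate first over $c$, at fixed $N$ and $Y$. The quantities $f$, $Q$ and $\eta_T$ do not depend on $c$, while $\chi$ and $v$ are even. The last two terms are thus odd and integrate to zero, as does the linear term in (b). The integral in (10) is consequently a fixed positive multiple of $\langle\eta_T\,\delta f(Y)\rangle$. Letting $T\to\infty$ and using (c) proves (8).

Now take $f=G(N^{-\nu}H)$, where $G(0)=0$ and $g=G'$ is bounded and continuous. Property (a) is clear, and (b) follows from (7). Property (c) follows from (II), because $|\xi|$ and $R_G$ are at most $\ell$ at unit mass. Thus

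$$
\Big\langle g(H)\big(H^2-|\xi_\perp|^2\big)\Big\rangle=\Big\langle g(H)\big(2(1+d_f)\,u\cdot Mu-R_G^2\big)\Big\rangle .\tag{11}
$$

Since $g$ is arbitrary, this sum rule holds even conditionally on the value of $H$. For $g=1$, isotropy gives $\langle u\cdot Mu\rangle=\langle R_G^2\rangle/D$, so that

$$
\langle H^2\rangle-\langle|\xi_\perp|^2\rangle=\frac{2d_f+2-D}{D}\,\langle R_G^2\rangle .\tag{12}
$$

To bring in the area, let $u$ run over the unit circle in the plane of projection, with polar angle $\theta$. Then $H(\theta)$ is the support function of the projected hull. For almost every $\theta$, its derivative $H'(\theta)$ is the component of $\xi_\perp$ lying in that plane. The classical formula $A_h=\frac12\int_0^{2\pi}(H^2-H'^2)\,d\theta$ [12,13] and isotropy give

$$
\langle A_h\rangle=\pi\left(\langle H^2\rangle-\frac{\langle|\xi_\perp|^2\rangle}{D-1}\right).\tag{13}
$$

Eliminating $\langle|\xi_\perp|^2\rangle$ between (12) and (13) proves (1), and hence (2).

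Random loops provide an independent check in every dimension. A Brownian bridge of unit duration has $d_f=2$ and $\langle R_G^2\rangle=D/12$. Its $D-1$ transverse coordinates are independent of the longitudinal one, and each contributes $1/12$ to $\langle|\xi_\perp|^2\rangle$. The extent $H$ has the law of the area under a Brownian excursion, whose second moment is $5/12$ [14]. Both sides of (12) then equal $(6-D)/12$, and (1) returns Goldman's value $\langle A_h\rangle=\pi/3$ [8].

In the plane the choice of the mass as the fixed quantity is immaterial. Let $F\ge0$ and $\rho>0$ be translation invariant and homogeneous of degrees two and one respectively. Let $z$ be a point which moves with the configuration under translations, and let $w\geq0$ be integrable. Integrating (4) over $c$ and then over $N$ gives

$$
\int F\,w(z)\,\mathbf 1\{1\le\rho<2\}\,d\mu=d_f\ln2\;\langle F\rangle\int w\,d^2r ,\tag{14}
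$$

whatever $\rho$ and $z$ may be. The same holds with $w(z)$ replaced by $\overline{w(r)}$. An exchange of scales of this kind was used for Brownian loops in [7]. Taking $\rho={\rm diam}\,K$ and $F=\rho^2$ shows that (II) holds whenever $\mu$ gives finite measure to the configurations of diameter at least 1 in any bounded region.

Consider first Zhan's ${\rm SLE}_\kappa$ loop measure with $0<\kappa\le4$. This is a Möbius invariant measure on simple loops. Each loop carries its Minkowski content, a finite non-zero measure which transforms as required with $d_f=1+\kappa/8$ (see [6], in particular Theorem 4.2). Thus (I) holds. The loops of diameter at least 1 in a bounded region have finite measure ([15], Lemma 3.7 and Sec. 3.4), so (II) holds too. At fixed natural length, therefore,

$$
\langle A_h\rangle/\langle R_G^2\rangle=\pi(1+\kappa/8).\tag{15}
$$

The self-avoiding loop is the case $\kappa=8/3$, for which the ratio is $4\pi/3$. At this value Zhan's measure satisfies conformal restriction ([6], Theorem 5.1). By Werner's uniqueness theorem [5], it is then a constant multiple of the image of the Brownian loop measure under $\beta\to\partial\beta$.

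The Brownian loop measure is $d^2z\,dt/2\pi t^2$ times the law of a bridge of duration $t$ rooted at $z$ [16], so it also has the form (4), with $N=t$. Apply (14) to both measures, taking $\rho$ to be the diameter and $z$ the centroid of the convex hull. Neither is altered by passing to the outer boundary. Hence $\langle F\rangle=\lambda\,\mathbb E[F(\partial\beta)]$, with $\lambda$ independent of $F$.

The constant is fixed by choosing $F=A_h$. The left side is $(4\pi/3)\langle R_G^2\rangle$ by (15), and the right side is $\lambda\pi/3$. Thus $\lambda=4\langle R_G^2\rangle$, which proves (3).

Several cases of (3) are listed in the Table. The value $\mathbb E[A(\partial\beta)]=\pi/5$ [7] recovers Cardy's ratio, and shows that a self-avoiding loop encloses $3/5$ of its convex hull in the sense of the ratio of means. The choice $F=R_G^2$ shows that the outer boundary of the Brownian bridge has mean square radius of gyration $1/4$, compared with $1/6$ for the path itself.

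For other $\kappa$, (15) may be combined with the Coulomb gas prediction $\langle A\rangle/\langle R_G^2\rangle=\pi(8+\kappa)/(8+2\kappa)$ of [3]. This gives

$$
\langle A\rangle/\langle A_h\rangle=4/(4+\kappa),
$$

which is proved here only for $\kappa=8/3$.

Since (2) does not require $K$ to be a curve, it also yields a theorem on the lattice. Let $\mathcal C$ be the open cluster of the origin in critical site percolation on the triangular lattice, with $|\mathcal C|$ sites. For $F=A_h$ or $F=R_G^2$, define

$$
\Sigma_L(F)=\mathbb E\left[\,|\mathcal C|^{-1}F(\mathcal C)\,;\ L\le{\rm diam}\,\mathcal C<2L\,\right].
$$

This is the sum of $F$, per site, over the clusters whose diameter lies in the given range. Then

$$
\lim_{L\to\infty}\frac{\Sigma_L(A_h)}{\Sigma_L(R_G^2)}=\frac{91\pi}{48}.\tag{16}
$$

The proof uses the following result of Camia, Conijn and Kiss [17]. As the lattice spacing tends to zero, the clusters in a bounded region with diameter above a fixed threshold converge in law, jointly with their normalised counting measures, in the Hausdorff and weak topologies. The limit is a finite collection of compact sets, each the support of its limiting measure. It is covariant under conformal maps, with $d_f=91/48$. Its intensity measure $\mu$ therefore satisfies (I).

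Each cluster of diameter at least $L$ in a box of side $O(L)$ crosses one of a bounded number of annuli of size comparable with $L$. By the Russo–Seymour–Welsh and van den Berg–Kesten inequalities [18], the number of such clusters has an exponential tail, uniformly in $L$. In particular (II) holds.

Now let $w\ge0$ be continuous, non-zero and of compact support. Translation invariance gives

$$
\Sigma_L(F)\;L^{-2}\sum_r w(r/L)=\mathbb E\sum_{\mathcal C'}F(\mathcal C'/L)\;\mathbf 1\{L\le{\rm diam}\,\mathcal C'<2L\}\;\frac1{|\mathcal C'|}\sum_{r\in\mathcal C'}w(r/L),
$$

where $r$ runs over sites and $\mathcal C'$ over clusters. Each term on the right is bounded. It is also a continuous function of the rescaled configuration, except where the diameter is exactly 1 or 2, and by (4) this is a $\mu$-null set. The tail bound gives uniform integrability, so the right side tends to the integral (14). Thus $\Sigma_L(F)\to a_0\,d_f\ln2\,\langle F\rangle$, where $a_0$ is the area per site, and (16) follows from (2).

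The identity (8) also applies at non-zero pressure. Consider any ensemble of simple planar loops obeying (I) and (II). Let $\langle\cdots\rangle_x$ denote the average at unit length with weight $e^{xA}$. Let $c+b$ be the centroid of the interior of the loop, and let $M_A$ and $R_A^2$ be the gyration tensor and squared radius of gyration of the interior.

Area transforms as a mass of dimension 2, so (6) gives

$$
\delta A=-4\,u\cdot(c+b)\,A,\qquad \delta b=v(c+b)-v(c)-(6M_A-R_A^2\,\mathbb 1)u+Qu .
$$

By (5), both expressions are affine in $c$. The functions of the shape $f=(u\cdot b)\,e^{xA}$ and $f=He^{xA}$ therefore satisfy (a) and (b). They satisfy (c) for all $x\le0$, and for $x>0$ provided $\langle\ell^2(1+A)e^{xA}\rangle$ is finite.

Insert each into (8) and average over the direction of $u$. The averages of $u\cdot v(b)$, $u\cdot Qu$ and $H^2-|\xi_\perp|^2$ are $0$, $d_fR_G^2$ and $A_h/\pi$. The average of $Hu$ is $s/2$, where $s=\pi^{-1}\int_0^{2\pi}Hu\,d\theta$ is the Steiner point of the hull measured from $c$. The results are

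$$
d_f\langle R_G^2\rangle_x=2\langle R_A^2\rangle_x+2x\,\langle A\,|b|^2\rangle_x ,\tag{17}
$$

$$
\langle A_h\rangle_x=\pi d_f\langle R_G^2\rangle_x-2\pi x\,\langle A\;s\cdot b\rangle_x .\tag{18}
$$

At zero pressure, (17) gives $\langle R_A^2\rangle=\frac23\langle R_G^2\rangle$ for self-avoiding loops. It also shows that $d_f\langle R_G^2\rangle_x-2\langle R_A^2\rangle_x$ is non-negative for an inflated vesicle and non-positive for a deflated one. These relations constrain the crossover function of $R_G^2$ introduced in [1], but they do not determine it.

In three dimensions, Cauchy's formula [13] states that the surface area $S$ of a convex body is four times its mean projected area. Equation (1) then reads

$$
\langle S\rangle=2\pi\langle H^2\rangle+\frac{2\pi}{3}\left(\frac2\nu-1\right)\langle R_G^2\rangle .\tag{19}
$$

Suppose that self-avoiding polygons have a scaling limit satisfying (I) and (II), with convergence of these moments. The estimate $\nu\approx0.587597$ [19] then gives

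$$
\frac{\langle S\rangle/2\pi-\langle H^2\rangle}{\langle R_G^2\rangle}\longrightarrow0.80123\qquad(N\to\infty).
$$

This prediction involves neither boundaries nor adjustable parameters, so it offers a direct test of conformal invariance for rings of fixed length.

In summary, special conformal invariance ties the area of the convex hull to the radius of gyration, through the fractal dimension alone, in any number of dimensions. Equation (1) is a theorem under (I) and (II). Equations (3), (15) and (16) are unconditional, given the cited results. For lattice self-avoiding polygons the formulae remain predictions, because convergence to a conformally invariant limit has not, to my knowledge, been proved in two or three dimensions.

&nbsp;

**Table.** Amplitude ratios of the planar self-avoiding loop. The last column gives the predicted coefficient of $N^{3/2}$ on the square lattice, obtained from the estimate $\langle R_G^2\rangle\sim0.05631\,N^{3/2}$ quoted in [2]. The enumeration value quoted there for the first row is $0.1416$. The other rows have not been tested numerically. Here ${\rm Si}\,\pi=\int_0^\pi t^{-1}\sin t\,dt$.

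| $F$ | $\mathbb E[F(\partial\beta)]$ | $\langle F\rangle/\langle R_G^2\rangle$ | Square lattice |
|---|---|---|---|
| Enclosed area | $\pi/5$ [7] | $4\pi/5$ [2] | 0.1415 |
| Convex hull area | $\pi/3$ [8] | $4\pi/3$ | 0.2359 |
| Squared span along an axis | $\pi^2/6$ [20] | $2\pi^2/3$ | 0.3705 |
| Squared perimeter of the convex hull | $\frac{\pi^2}{3}(\pi\,{\rm Si}\,\pi-1)$ [8] | $\frac{4\pi^2}{3}(\pi\,{\rm Si}\,\pi-1)$ | 3.570 |
| $R_A^2$ | $1/6$, by (3) and (17) | $2/3$ | 0.03754 |

**References**

1. S. Leibler, R. R. P. Singh and M. E. Fisher, Phys. Rev. Lett. **59**, 1989 (1987).
2. J. Cardy, Phys. Rev. Lett. **72**, 1580 (1994); arXiv:cond-mat/9310013.
3. J. Cardy, *Geometrical properties of loops and cluster boundaries*, arXiv:cond-mat/9409094. The Coulomb gas coupling used there is $g=4/\kappa$.
4. C. Richard, A. J. Guttmann and I. Jensen, J. Phys. A **34**, L495 (2001); J. Cardy, J. Phys. A **34**, L665 (2001).
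5. W. Werner, J. Amer. Math. Soc. **21**, 137 (2008).
6. D. Zhan, Probab. Theory Relat. Fields **179**, 345 (2021); arXiv:1702.08026.
7. C. Garban and J. A. Trujillo Ferreras, Commun. Math. Phys. **264**, 797 (2006).
8. A. Goldman, Probab. Theory Relat. Fields **105**, 57 (1996).
9. H. Schawe, A. K. Hartmann and S. N. Majumdar, Phys. Rev. E **97**, 062159 (2018).
10. T. Kennedy, Phys. Rev. Lett. **111**, 165703 (2013).
11. J. L. Cardy and H. Saleur, J. Phys. A **22**, L601 (1989); S. Caracciolo, A. Pelissetto and A. D. Sokal, J. Phys. A **23**, L969 (1990).
12. S. N. Majumdar, A. Comtet and J. Randon-Furling, J. Stat. Phys. **138**, 955 (2010).
13. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed. (Cambridge University Press, 2014).
14. S. Janson, Probab. Surveys **4**, 80 (2007).
15. C. Cai, *Why does the Weil–Petersson norm arise from SLE loops?*, arXiv:2612.08136.
16. G. F. Lawler and W. Werner, Probab. Theory Relat. Fields **128**, 565 (2004).
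17. F. Camia, R. Conijn and D. Kiss, *Conformal measure ensembles for percolation and the FK-Ising model*, arXiv:1507.01371.
18. G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).
19. N. Clisby and B. Dünweg, Phys. Rev. E **94**, 052102 (2016).
20. P. Biane, J. Pitman and M. Yor, Bull. Amer. Math. Soc. **38**, 435 (2001).
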